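\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\GU}{GU}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\A}{\mathbb A}
\newcommand{\G}{\mathbb G}
\newcommand{\cW}{\mathcal W}
\newcommand{\cH}{\mathcal H}

\begin{document}

\title{The monodromy of wildly ramified cyclic Pryms}
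\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rains has shown that moving a {\em tame} branch point of a cyclic cover of
curves produces a family of Pryms whose ad\`elic monodromy is large, that is,
contains a special unitary group. We remove the tameness hypothesis. In any
characteristic and over any fixed base curve, moving a branch point together
with its local data gives large monodromy (away from the degree and the
characteristic), provided that the cover has a second branch point and the
Prym has rank at least $12$. Rank $5$ suffices if the inertia group of the
moving point is a $p$-group, and so for all purely wild covers. The second
branch point cannot be dispensed with: Hermitian curves give counterexamples
of arbitrarily large rank. We also prove largeness in rank at least $4$ when a
base curve of genus at least $2$ is allowed to vary, which includes \'etale
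covers of $p$-power degree. Consequently the general cyclic cover of any
ramification type has large monodromy once its Prym has rank at least $11$.
\end{abstract}

\tableofcontents

\section{Introduction}

The starting point of this paper is a theorem of Rains \cite{R}. The Prym of a
cyclic cover of curves of degree $N$ is a module over $\Z[\zeta_N]$, and its
Tate modules carry a unitary form of some rank $n$. The monodromy of a family
of covers is called {\em large} if it contains the corresponding ad\`elic
special unitary group. Rains proves that for $n\ge5$ it is enough to move a
single tame branch point to obtain large monodromy.

In characteristic $p$ his proof lifts the family to characteristic $0$, and
the tame point is essential. As he explains in \cite[\S10.3]{R}, the method
gives nothing for covers of $p$-power degree, ramified or not, nor for covers
of a fixed curve with no tame branch point. Even the Artin--Schreier curves
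$z^p-z=f(x)$ are out of its reach. The results of \cite{AP07,Ve}, and the
recent ones of \cite{Kim,Ne}, also concern tame covers. For wild covers, Katz
\cite{Ka} has found the Zariski closure of the monodromy of many families, and
Perret-Gentil \cite{PG} the monodromy modulo sufficiently large primes of some
one-parameter families. Largeness requires control of the small primes as well.

The natural guess is that the word ``tame'' can be deleted from Rains's
theorem, with the understanding that a wild point moves together with its
local ramification data. This is false, but in large rank it can fail only
when there is no other branch point. Write $x_0$ for the moving point and $s$
for its Swan conductor. At all primes not dividing $pN$ we prove the following.
\begin{itemize}
\item If $x_0$ is not the only branch point, the monodromy is large for
$n\ge12$ (Theorem \ref{thm:main}). Nothing else is assumed about $p$, $N$, the
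base curve or the ramification.
\item In that situation $n\ge5$ suffices if the inertia group of $x_0$ is a
$p$-group (Theorem \ref{thm:pgroup}), and $n\ge s+5$ suffices for any inertia
group (Theorem \ref{thm:mixed}). Here the analytic isomorphism class of the
ramification may be kept fixed. Rains's theorem corresponds to $s=0$.
\item If $x_0$ is the only branch point, the monodromy can be reducible, with
$n$ and $s$ arbitrarily large (Proposition \ref{prop:hermitian}). It is large
if $N=p$, $n\ge4$ and the base curve has positive $p$-rank (Theorem
\ref{thm:prank}), or if $n\ge11$ and $s\ge2g+4$, where $g$ is the genus of the
base curve (Theorem \ref{thm:conductor}).
\item If the base curve has genus at least $2$ and is allowed to vary, the
monodromy is large for $n\ge4$, whatever the ramification (Theorem
\ref{thm:curve}).
\end{itemize}

The argument takes place in characteristic $p$. Shrinking the local coordinate
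at a wild point pushes its ramification onto a rational component. If the
resulting node is unramified, moving it along the curve produces many
unipotent elements. We then let the moving point collide with a second branch
point, at a rate matched to the shrinking. What one sees in the limit is a
Fourier transform or a convolution of rank one sheaves, which is irreducible
modulo every prime. It spreads the unipotent elements out until they generate
the special unitary group. If the node is ramified, the unipotent elements are
supplied by Rains's theorem instead. In characteristic $0$, generating unitary
groups by unipotent elements in this way goes back to Looijenga \cite{Lo} and
Venkataramana \cite{Ve}. Degeneration is used to compute monodromy in
characteristic $p$ in \cite{Ek,AP07,AP08}.

For large conductors we use a different method, a fourth moment computation in
the style of \cite{Ka}, carried out modulo $\ell$ (compare \cite{GT}) and
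combined with a theorem of Guralnick and Saxl \cite{GS}. This is our only
appeal to the classification of finite simple groups.

Section 2 defines the families, Section 3 gives criteria for largeness, and
Section 4 describes how degenerations contribute to monodromy. Section 5 moves
a wild point, and Section 6 moves the base curve. Section 7 treats large
conductors and deduces the main theorem. Section 8 deals with covers having a
single branch point, and lists the cases that remain open.

\section{Families of covers}

Let $k$ be algebraically closed of characteristic $p>0$, let $N>1$, and let
$\mu_N$ be the group of $N$-th roots of unity in $\Z[\zeta_N]$, viewed as a
constant group. A connected cyclic cover of degree $N$ of a smooth projective
curve $C/k$ of genus $g$ is given by a surjection $\chi:\pi_1(U)\to\mu_N$,
where $U$ is the complement of the branch points $x_0,\dots,x_r$. Let $s_i$ be
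the Swan conductor of $\chi$ at $x_i$, and put $s=s_0$. We identify characters
with rank one sheaves. If $\theta$ is a character on an open subset of $\A^1$
and $f$ is a function, $\theta(f)$ denotes the pullback. We write $\psi$ for a
fixed Artin--Schreier character of $\A^1$.

Call a prime $\ell\ne p$ {\em good} if neither $N$ nor the order of the
inertia group at any branch point is a power of $\ell$. Every $\ell\nmid pN$
is good. Fix a set $S$ of good primes, put
$O=\prod_{\ell\in S}\Z[\zeta_N]\otimes\Z_\ell$, and let $\lambda$ range over
the primes of $\Z[\zeta_N]$ above $S$. Modulo each $\lambda$, the character
$\chi$ is nontrivial and is ramified at every $x_i$. Hence
$V=H^1_c(U,\chi)=H^1(U,\chi)$ is a free $O$-module of rank
\begin{equation}\label{eq:rank}
n=2g-2+\sum_i(1+s_i),
\end{equation}
and the cup product is a unimodular anti-Hermitian form $\langle\ ,\ \rangle$
on $V$, which we take to be linear in the first variable. For $\ell\nmid N$,
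the lattice $V_\ell$ is the dual of the Tate module of the Prym. For the other
good primes the two lattices are commensurable.

In a family of covers with constant conductors, $V$ is a lisse sheaf
\cite{La81}. Twisting the family by a $\mu_N$-valued character of the base
only changes the monodromy by scalars, so we let $G$ be the group generated by
the monodromy group and $\mu_N$. The family is {\em large at $S$} if
$G\supset\SU(V)$. Since $\SU(V)$ is topologically perfect for $n\ge4$ (see
Section 3), the monodromy group itself then contains $\SU(V)$. A family is
large as soon as some pullback of it is.

By the {\em type} of a character at a point we mean its restriction to
inertia. If $u$ is a uniformizer at $x_0$, then $\chi$ has the type of
\[
\rho(u)\,\xi(1/u),
\]
where $\rho$ is a Kummer character of $\G_m$ and $\xi$ is a character of
$\A^1$ of $p$-power order. Thus $x_0$ is tame when $\xi=1$, and its inertia
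group is a $p$-group when $\rho=1$.

Suppose that types are prescribed along disjoint smooth sections of a proper
family $\pi$ of connected nodal curves. By the local cohomology sequence, as
in \cite[\S8]{R}, the characters having these types and no other ramification,
taken up to twist, form a space \'etale over the base. It is a torsor under
$R^1\pi_*\mu_N$ wherever the obstruction in $R^2\pi_*\mu_N$ vanishes. Since
$R^2\pi_*\Z/p^l\Z=0$, this happens when the tame parts of the types multiply to
$1$ on each component. For a constant smooth curve we therefore get a finite
\'etale cover of the base. We fix the twist by trivializing the character at
an auxiliary point of $C$. The order of the character is locally constant.

We can now define our two families. Let $t$ range over
$C\setminus\{x_1,\dots,x_r\}$ and $u$ over the uniformizers at $t$ modulo
$u^{s+2}$. Prescribe the type $\rho(u)\xi(1/u)$ at $t$, and the types of
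$\chi$ at $x_1,\dots,x_r$. Let $X$ be the component of the resulting space
that contains $\chi$. Thus $X$ moves $x_0$ and fixes the analytic isomorphism
class of its ramification. The family $X^+$ is defined in the same way using
the types
\[
\rho(u)\,\xi(1/u)\,\psi(f(1/u)),\qquad f\text{ a polynomial of degree}<s.
\]
These all have the same inertia group and ramification filtration. If $x_0$ is
tame, both families are that of Rains, and his main theorem is as follows.

\begin{thm}[{\cite[Thms.~10.1 and 10.5]{R}}]\label{thm:rains}
If $x_0$ is tame and $n\ge5$, then $X$ is large at the good primes.
\end{thm}

\section{Criteria for largeness}

Let $O^+\subset O$ be the subring fixed by conjugation. As $N$ is not a power
of a prime in $S$, the extension $O/O^+$ is at worst tamely ramified, and
$\alpha\mapsto\alpha+\bar\alpha$ maps $O$ onto $O^+$. (If $N=2$, then
$2\notin S$, $O=O^+$ and $\SU=\Sp$.) Call a vector {\em primitive} if it is
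nonzero modulo every $\lambda$. Every unimodular lattice of rank at least $2$
contains a hyperbolic pair, and every primitive isotropic vector belongs to
one. The same holds over the closed subring generated by $\mu_{N_1}$, for any
divisor $N_1>1$ of $N$ that is not a power of a prime in $S$. If
$V_1\subset V$ is unimodular, we let $\SU(V_1)$ act trivially on $V_1^\perp$.

For a primitive isotropic vector $e$, let $Q(e)$ be the group of isometries
that fix $e$ and act trivially on $e^\perp/Oe$. Such an isometry acts on
$e^\perp$ by $v'\mapsto v'+\langle v',v\rangle e$ for a unique
$v\in e^\perp/Oe$. This gives an exact sequence
\[
0\to O^+\to Q(e)\to e^\perp/Oe\to0,
\]
whose kernel consists of the transvections along $e$. The commutator of lifts
of $v_1$ and $v_2$ is
$\pm(\langle v_1,v_2\rangle+\overline{\langle v_1,v_2\rangle})\in O^+$.

Let $G$ be any closed subgroup of $\GU(V)$, and let
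$\Lambda(e)\subset e^\perp/Oe$ be the image of $G\cap Q(e)$. It is a closed
additive subgroup, and conjugation shows that
\begin{equation}\label{eq:conj}
\bar\alpha\gamma\,\Lambda(e)=\Lambda(e)
\qquad\text{if $\gamma\in G$ and $\gamma e=\alpha e$.}
\end{equation}

\begin{lem}\label{lem:block}
Let $e,f$ be a hyperbolic pair, and let $Z\ne0$ be a unimodular free
sublattice orthogonal to both. If $\Lambda(e)$ and $\Lambda(f)$ contain $Z$,
then $G\supset\SU(V_1)$, where $V_1=Oe+Of+Z$.
\end{lem}

\begin{proof}
The elements in question act trivially on $V_1^\perp$, so we may assume
$V=V_1$. Taking commutators shows that $G$ contains $Q(e)$ and $Q(f)$. These
groups are the products of their local factors, so we may work at one prime of
$O^+$. By the usual proof of Witt's theorem, the group $E$ they generate is
transitive on hyperbolic pairs up to scaling. Hence $E$ is normal in $\GU(V)$
and contains every $Q(e')$.

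If $O$ is \'etale over $O^+$, then $\SU(V)$ is the group of points of a simply
connected quasi-split group over a local ring. It is therefore generated by
root subgroups, each of which lies in some $Q(e')$. In the ramified case $V$
is a sum of $m$ hyperbolic planes, and by induction on $m$ every element of
$\SU(V)$ is congruent modulo $E$ to a diagonal one. The diagonal elements lie
in $\SL_m(O)\cdot\SL_2(O^+)$, and both factors are generated by elementary
matrices belonging to $E$.
\end{proof}

\begin{rem}
For $n\ge4$, the special unitary group of $(Oe+Of)^\perp$ has no coinvariants
on that lattice. Hence $Q(e)$ and $Q(f)$ lie in the closed derived group of
$\SU(V)$, and $\SU(V)$ is topologically perfect.
\end{rem}

\begin{lem}\label{lem:grow}
Suppose $G\supset\SU(V_1)$, where $V_1$ is unimodular of rank at least $3$. If
$e\in V_1$ is primitive isotropic and $\Lambda(e)$ spans $e^\perp/Oe$ over
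$O$, then $G\supset\SU(V)$.
\end{lem}

\begin{proof}
We have $\Lambda(e)=(e^\perp\cap V_1)/Oe\oplus\Lambda'$, where $\Lambda'$
spans $V_1^\perp$. Complete $e$ to a hyperbolic pair $e,f$ in $V_1$. Some
element of $\SU(V_1)$ acts on $Oe+Of$ as $\zeta_N$, since the determinant can
be corrected by a scalar on a hyperbolic plane or a line in the complement. By
\eqref{eq:conj}, $\Lambda'$ is an $O$-module, so $\Lambda(e)=e^\perp/Oe$. Now
conjugate $e$ to $f$ in $\SU(V_1)$ and apply Lemma \ref{lem:block}.
\end{proof}

\section{Degenerations}

Let $R$ be a Henselian dvr over $k$ with fraction field $K$ and residue field
$\kappa$, and let $(U_K,\chi_K)$ be a $K$-point of a family of covers, so that
$\Gal(K)$ maps to $G$. A {\em chart} is a flat separated $R$-curve $\cW$ with
smooth or nodal fibers, such that $\cW_K$ is open in $U_K$ and
$\chi_K\epsilon^{-1}$ extends to a lisse sheaf on $\cW$ for some character
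$\epsilon:\Gal(K)\to\mu_N$. Write $\chi_\kappa$ for the special fiber of the
extension. Specialization followed by extension by zero gives a
$\Gal(K)$-equivariant map
\begin{equation}\label{eq:sp}
H^1_c(\cW_{\bar\kappa},\chi_\kappa)\otimes\epsilon\longrightarrow V.
\end{equation}
It respects the forms, because cup products and trace maps commute with base
change. In particular it is a split injection if its source is unimodular.

It is also injective modulo every $\lambda$ if $\cW_K=U_K$ and $\cW$ is the
complement of finitely many smooth sections (which may meet) in a proper family
of nodal curves. Indeed, the Milnor fibers of such a family are connected, and
those at points outside $\cW$ meet the removed sections. So the extension by
zero has no vanishing cycles in degree $0$.

Our source of unipotent elements is a moving node.

\begin{prop}\label{prop:node}
Let $\cW$ be a chart of the latter kind, whose sections are disjoint and have
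the same conductors on both fibers. Suppose that $\cW_\kappa$ has one node,
and that its normalization, with its character, comes from a pair $(Y,\theta)$
over $k$, or from two such pairs $(Y,\theta)$ and $(Y',\theta')$, up to twists.
Assume that:
\begin{itemize}
\item[(i)] modulo every $\lambda$, the characters $\theta$ and $\theta'$ are
nontrivial and are ramified at all punctures;
\item[(ii)] one branch of the node is the generic point of $Y$, and the other
is a $k$-point;
\item[(iii)] $k(Y)\subset\kappa\subset k(\hat Y)$, where $\hat Y\to Y$ is the
cover defined by $\theta$.
\end{itemize}
Then the boundary class $e\in V$ of the node is primitive and isotropic,
\eqref{eq:sp} has image $e^\perp$, and
\[
e^\perp/Oe=H^1_c(Y,\theta)\perp H^1_c(Y',\theta'),
\]
the second term being omitted if there is no $Y'$. Moreover $\Lambda(e)$
contains the lattice $L=H^1_c(Y,\theta;O_\theta)$, where $O_\theta\subset O$
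is the closed subring generated by the values of $\theta$.
\end{prop}

\begin{proof}
After twisting, we may assume that $\epsilon=1$ and that the character on $Y$
is $\theta$ itself. Normalization gives an exact sequence
\[
0\to Oe\to H^1_c(\cW_{\bar\kappa},\chi_\kappa)\to
H^1_c(Y,\theta)\oplus H^1_c(Y',\theta')\to0,
\]
with $e$ in the radical of the form. The middle term has rank $n-1$ by
\eqref{eq:rank}, and injects into $V$ modulo every $\lambda$. This proves all
but the last claim.

The group $\Gal(k(\hat Y))$ acts trivially on both ends of the sequence, so
its preimage in $\Gal(K)$ maps to $Q(e)$. Up to a constant extension, the
sequence is induced by the extension of lisse sheaves on $Y$ whose stalk at $t$
is
\[
0\to\theta_t\to H^1_c(Y\setminus t,\theta;O_\theta)\to L\to0.
\]
The boundary map $L\to H^1(Y,\theta;O_\theta)$ of this extension comes from
restriction to the diagonal of $Y\times Y$. It is thus, up to sign, the map
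forgetting supports, which is an isomorphism modulo every prime by (i).

We must show that the resulting homomorphism
$\pi_1(\hat Y)\to\Hom(L,O_\theta)$ is onto. Its image is an
$O_\theta$-module, by conjugation in $\pi_1(Y)$. If the image were proper,
then for some $\lambda$ a nonzero class in $H^1(Y,\theta\bmod\lambda)$ would
vanish on $\hat Y$. But $H^1(\Gal(\hat Y/Y),\theta\bmod\lambda)=0$, since the
group is abelian and the character is nontrivial.
\end{proof}

\section{Moving a wild point}

\subsection{Shrinking the ramification}\label{sec:model}

Suppose that $x_0$ is wild. Choose a separating function $x$ on $C$, and an
open set $T\subset C$ on which $x$ is regular and \'etale and which avoids
$x_0,x_2,\dots,x_r$ and the auxiliary point. If $r\ge1$, we require that
$x_1\in T$ and $x(x_1)=0$. For $t\in T$ we also write $t$ for $x(t)$. Given
$(t,y,c)\in T\times\A^2$, consider the type at $t$ of
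\begin{equation}\label{eq:type}
\rho(x-t)\,\xi(w),\qquad w=c+\frac{y}{x-t}.
\end{equation}
This makes sense for $y=0$ and for $t=x_1$. The characters $\eta$ having this
type at $t$, the type of $\chi^{-1}$ at $x_0$, and no other ramification form
a finite \'etale cover of $T\times\A^2$. On it, $\chi\eta$ is a family of
characters of $C\setminus\{t,x_1,\dots,x_r\}$. Let $\bar X$ be a component
whose part over $y\ne0$, $t\ne x_1$ maps to $X$. By Section 4, the groups
$H^1_c$ of the fibers embed in the generic one, $V$; we choose these embeddings
compatibly. Unless stated otherwise we restrict to $c=0$.

Let $\Delta$ be a component of the locus $y=0$. Its general member is tame at
$t$, of type $\rho$. Let $N_1$ be its order, and $O_1\subset O$ the closed
subring generated by $\mu_{N_1}$. If $m$ is the least common multiple of $N_1$
and the order of $\xi$, then $(\chi\eta)^m$ is everywhere unramified, hence
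constant in the family, hence trivial. So $N=m$. In particular:
\begin{equation}\label{eq:etale}
\text{$O$ is \'etale over $O_1$, and is generated over it by the values of
$\xi$.}
\end{equation}

For the rest of this section we assume $r\ge1$. Then $N_1$ is not a power of a
prime in $S$. Choose a point $b\in\Delta$ over $x_1$, with character $\chi_b$.
The groups $H^1_c$ at $b$ and at the generic point of $\Delta$ give sublattices
\[
M\subset A\subset V,
\]
where $A$ has rank $a=n-s$. Since the characters on $\Delta$ take values in
$\mu_{N_1}$, the inclusion $M\subset A$, with its form and the monodromy along
$\Delta$, comes from an inclusion $M_1\subset A_1$ of $O_1$-lattices.

\subsection{Collisions}

We use the Fourier transform of perverse sheaves with coefficients in
$\bar\F_\ell$. It is an exact equivalence, so it preserves simple objects
\cite{La87}.

\begin{prop}\label{prop:collision}
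Suppose that $\chi_b$ is ramified at $x_1$ modulo every $\lambda$. Then $M$ is
unimodular of rank $a-1$. Moreover there is a subgroup $\Gamma\subset G$ which
fixes $M$ pointwise, and whose closed $O_1$-span on $Z=M^\perp$ is
$\End_O(Z)$.
\end{prop}

\begin{proof}
The first claim follows from \eqref{eq:rank}. Let $\chi_1(x)=\rho_1(x)\xi_1(1/x)$
be the type of $\chi$ at $x_1$. On the Henselization of $C\times\bar X$ at
$(x_1,b)$, our character is
\[
\chi_1(x)\,\rho(x-t)\,\xi\bigl(y/(x-t)\bigr).
\]
Take $R=k(\nu)[[t]]$, mapping to the Henselization of $\bar X$ at $b$ by
$y=\nu t^{s_1+1}$, and let $\Gamma$ be the image of $\Gal(K)$. It fixes $M$
pointwise. We construct a chart, with $\epsilon$ taking values in $\mu_{N_1}$,
whose $H^1_c$ is a unimodular lattice $Z'$ of rank $s+1$ with the following
property. For a homomorphism $\sigma:O\to\bar\F_\ell$, the
$\Gal(k(\nu))$-module $Z'_\sigma=Z'\otimes_\sigma\bar\F_\ell$ is irreducible,
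and together with $\sigma|_{O_1}$ it determines $\sigma\circ\xi$.

Suppose first that $x_1$ is wild, and put $x=t+t^{s_1+1}z$. Then
$\chi_1(x)\chi_1(t)^{-1}$ extends to $t=0$, where it becomes $\psi(\beta z)$
with $\beta\ne0$. This is a case of the construction in \cite{AS}, and can be
checked as follows. Represent $\xi_1(1/x)$ by a Witt vector
$\sum\mathsf V^i[\beta_{ij}x^{-j}]$ of length $l$, with $p\nmid j$ and
$\mathsf V$ the Verschiebung. Then $s_1$ is the maximum of $p^{l-1-i}j$, and
one term attains it. Every component of $[1+\delta]-1$ is congruent to $\delta$
modulo $\delta^2$, and multiplication by $[v]$ scales the $m$-th component by
$v^{p^m}$. Hence
\[
\mathsf V^i\Bigl([\beta_{ij}t^{-j}]\bigl([(1+t^{s_1}z)^{-j}]-1\bigr)\Bigr)
\]
is integral. It vanishes modulo $t$ except for the maximal term, which gives
$\mathsf V^{l-1}$ of a nonzero multiple of $z$.

We obtain a chart with special fiber $\G_m$ and character
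$\psi(\beta z)\rho(z)\xi(\nu/z)$. Replacing $z$ by $\nu z$ gives
\[
Z'=\rho(\nu)\otimes H^1_c\bigl(\G_m,\ \psi(\beta\nu z)\rho(z)\xi(1/z)\bigr).
\]
Up to the twist, $Z'_\sigma$ is the generic stalk of the Fourier transform of
the extension by zero of $\rho(z)\xi(1/z)$, which is a simple perverse sheaf.
Since $\rho$ and $\psi$ take values in $O_1$, the property follows.

Suppose next that $x_1$ is tame. In the coordinate $w$ we have
$x-t=t\nu/w$ and $x=t(w+\nu)/w$, so we obtain a chart with
\[
Z'=H^1_c\bigl(\A^1\setminus\{0,-\nu\},\
\xi(w)\,(\rho\rho_1)^{-1}(w)\,\rho_1(w+\nu)\bigr).
\]
Both $\rho_1$ and $\rho\rho_1$ are nontrivial modulo every $\lambda$. Up to
the sign of $\nu$, the module $Z'_\sigma$ is the generic stalk of the additive
convolution of $\rho_1$ with the simple perverse sheaf $\mathcal K$ obtained by
extending $\xi(\rho\rho_1)^{-1}$ by zero. The Fourier transform
$\hat{\mathcal K}$ is simple, and it is lisse at $0$ because $\mathcal K$ has
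slope $s\ge1$ at infinity. The transform of the convolution is the extension by
zero of $\hat{\mathcal K}|_{\G_m}\otimes\rho_1^{-1}$. This has no inertia
invariants at $0$, so it is simple, and it determines $\mathcal K$. The
property follows again.

In both cases $Z'$ is residually irreducible of rank at least $2$, so it is
orthogonal to the trivial module $M$. Comparing ranks gives $Z'=Z$. Fix
$\sigma_1:O_1\to\bar\F_\ell$. By \eqref{eq:etale},
$Z\otimes_{O_1,\sigma_1}\bar\F_\ell$ is the sum of the $Z_\sigma$ over the
extensions $\sigma$ of $\sigma_1$, and these are irreducible and pairwise
nonisomorphic. So $\Gamma$ spans $\prod_\sigma\End(Z_\sigma)$, and Nakayama's
lemma finishes the proof.
\end{proof}

\subsection{Inertia of $p$-power order}

\begin{thm}\label{thm:pgroup}
Suppose that $x_0$ is not the only branch point and that its inertia group is
a $p$-group. If $n\ge5$, or if $n\ge s+3$, then $X$ is large at the good
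primes.
\end{thm}

\begin{proof}
Assume first that $a\ge3$; we show that the family of \S\ref{sec:model} is
large. Since $\rho=1$, we have $\Delta\cong T$, and the character along
$\Delta$ is a constant character $\theta$ of $Y=C\setminus\{x_1,\dots,x_r\}$.
Over the generic point of $\Delta$, blow up $x-t=y=0$. The special fiber is
$(Y,\theta)$ together with the $w$-line $(\A^1,\xi)$, the point $t$ being
glued to $w=0$. By Proposition \ref{prop:node}, the boundary class $e\in A_1$
of $t$ is primitive, and $\Lambda(e)\supset A_1/O_1e$. Proposition
\ref{prop:collision} also applies. As $e$ spans the radical of $A$, we have
\[
A_1=M_1\oplus O_1e,\qquad e\in Z,\qquad M_1\subset\Lambda(e).
\]

The monodromy along $\Delta$ acts on $e$ through $\theta$, and trivially on
$A_1/O_1e$. Correcting by an element of $G\cap Q(e)$, we find $\delta\in G$
which fixes $M$ pointwise and has $\delta e=\zeta e$, where $\zeta$ generates
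$\mu_{N_1}$. Note that $\zeta-1$ is a unit.

For mutually orthogonal isotropic vectors $v_1,v_2$, define the isometry
\[
E(v_1,v_2):v\mapsto v+\langle v,v_1\rangle v_2+\langle v,v_2\rangle v_1.
\]
It is symmetric in $v_1$ and $v_2$, and
$E(\alpha v_1,v_2)=E(v_1,\bar\alpha v_2)$. If $v_1$ is primitive, it lies in
$Q(v_1)$ and has image $v_2$. Since $a-1\ge2$, there is a hyperbolic pair
$m,m'$ in $M_1$. For each $\alpha\in O_1$, the group $G$ contains an element
$\gamma=E(e,\alpha m)\tau$, with $\tau$ a transvection along $e$. As $\tau$
commutes with $\delta$ and with $Q(e)$,
\[
\delta\gamma\delta^{-1}\gamma^{-1}=E\bigl((\zeta-1)e,\alpha m\bigr)
=E\bigl(m,\bar\alpha(\zeta-1)e\bigr).
\]
Thus $\Lambda(m)\supset O_1e$. Now $\Gamma$ fixes $m$, so \eqref{eq:conj} and
Proposition \ref{prop:collision} give $\Lambda(m)\supset Z$. The same holds
for $m'$. By Lemma \ref{lem:block}, $G$ contains $\SU(V_1)$ for
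$V_1=Om+Om'+Z$. Finally, $\Lambda(e)$ contains $M_1$ and
$(e^\perp\cap V_1)/Oe$, so it spans, and Lemma \ref{lem:grow} applies.

Now assume $a\le2$ and $n\ge5$. The tame parts of the types at
$x_1,\dots,x_r$ multiply to $1$, so $\sum_{i\ge1}(1+s_i)\ge2$. By
\eqref{eq:rank}, $C=\P^1$ and this sum is at most $3$. Write
$\chi=\theta\chi_0$, with $\chi_0$ ramified only at $x_0$ and $\theta$
unramified there. The family $X$ contains $\theta\cdot\gamma^*\chi_0$ for
general $\gamma\in\PGL_2$. Changing coordinates by $\gamma$, we may instead fix
$\chi_0$ and move $\theta$ by $\PGL_2$.

If $r=1$, then $x_1$ has inertia of $p$-power order and $s_1\le2$. Moving
$\theta$ gives the family of \S\ref{sec:model} for the point $x_1$, which is
large because $n-s_1\ge3$. If $r\ge2$, then $\theta$ has a tame branch point,
and its other branch points are either one or two tame points, or one point of
conductor $1$. A subgroup $\G_a$ or $\G_m$ of $\PGL_2$ fixes those other
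points and their types, and acts freely on an open orbit containing the chosen
tame point. This subfamily is large by Theorem \ref{thm:rains}.
\end{proof}

\begin{rem}
When $N$ is a power of $p$ the last case does not occur. The proof then uses
neither Theorem \ref{thm:rains} nor any classification of finite groups, and
it covers every prime $\ell\ne p$.
\end{rem}

\subsection{Arbitrary inertia}

\begin{thm}\label{thm:mixed}
Suppose that $x_0$ is not the only branch point, and that $n\ge s+5$. Then $X$
is large at the primes not dividing $pN$.
\end{thm}

\begin{proof}
By Theorems \ref{thm:rains} and \ref{thm:pgroup}, we may assume that $\rho$
and $\xi$ are both nontrivial. Over the generic point of $\Delta$, the
coordinate $w$ gives a chart with special fiber $(\G_m,\rho^{-1}\xi)$, for
which $\epsilon$ is $\rho(y)$ on inertia. Its $H^1_c$ is a unimodular
sublattice $B\subset V$ of rank $s$, on which the decomposition group of
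$\Delta$ acts by scalars. Inertia acts trivially on $A$ and through $\rho$ on
$B$, so $V=A\perp B$.

Away from $t=x_1$, the curve $\Delta$ is open in the family obtained by moving
a tame branch point of a cover of degree $N_1$ and rank $a\ge5$. By Theorem
\ref{thm:rains} and perfectness, $G$ contains $\SU(A_1)$, acting trivially on
$B$.

Suppose that $\chi_b$ is ramified at $x_1$. By Proposition
\ref{prop:collision}, $A_1=M_1\perp O_1z$ with $z\in Z$ primitive. Take a
hyperbolic pair $m,m'$ in $M_1$. Then $\Lambda(m)$ and $\Lambda(m')$ contain
$O_1z$ and are stable under $\Gamma$, so they contain $Z$. Also $\Lambda(m)$
contains the image of $A_1\cap m^\perp$, so it spans. Lemmas \ref{lem:block}
and \ref{lem:grow} give the result.

Otherwise $x_1$ is tame, of type $\rho_1=\rho^{-1}$. We may choose $b$ so that
$\chi_b\ne1$. This is automatic if $r\ge2$. If $r=1$, then $2g=a>0$, and
$\Delta\to T$ has degree greater than $1$ by \cite[Lem.~9.1]{R}; its points
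over $x_1$ correspond to distinct characters.

We now let $c$ vary. On $y=0$ the character does not depend on $c$, so the
lattice $M$ is constant along the line $\{b\}\times\A^1$. Take $R=k(c)[[t]]$
and $y=ct$, centered at the generic point of this line. Then $w=cx/(x-t)$, and
near $x=t=0$ our character is a twist of $\rho_1(w)\xi(w)$. Blowing up that
point, we obtain the special fiber
\[
(Y,\theta)=(\G_m,\rho_1\xi),\qquad
(Y',\theta')=(C\setminus\{x_2,\dots,x_r\},\chi_b),
\]
with $w=c$ glued to $x_1$. Proposition \ref{prop:node} applies. Up to a unit,
its vector $e$ is the boundary class of $x_1$ in $M_1$, and
$M/Oe=H^1_c(Y',\theta')$. Since $B$ is orthogonal to $M$, it maps
isomorphically onto the other summand $H^1_c(Y,\theta)$. So $\Lambda(e)$
contains an $O_\theta$-submodule of $B$ that spans $B$ over $O$.

The group $\SU(A_1)$ fixes $B$ pointwise and contains an element multiplying
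$e$ by a generator of $\mu_{N_1}$. By \eqref{eq:conj} and \eqref{eq:etale},
$\Lambda(e)\supset B$. Normalize $e$ to lie in $A_1$, and complete it to a
hyperbolic pair $e,f$ in $A_1$. Conjugating by $\SU(A_1)$ gives
$\Lambda(f)\supset B$. As $\Lambda(e)$ also contains the image of
$A_1\cap e^\perp$, Lemmas \ref{lem:block} and \ref{lem:grow} again give the
result.
\end{proof}

\begin{cor}\label{cor:fixed}
Fix $C$ and a cyclic cover with at least two branch points and $n\ge9$. The
family obtained by moving all the branch points, keeping the analytic
isomorphism classes of their ramification, is large at the primes not dividing
$pN$.
\end{cor}

\begin{proof}
Let $x_0$ have the smallest conductor. Then $n-s\ge s$ by \eqref{eq:rank}, so
$n-s\ge5$.
\end{proof}

\section{Varying the base curve}

When the curve varies, one moving node is enough. Fix $g$ and a finite,
possibly empty, list of nontrivial types $\rho_i(u)\xi_i(1/u)$. Let
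$\mathfrak M$ be the smooth stack of connected nodal curves of genus $g$ with
the corresponding number of smooth marked points, each equipped with a
sufficiently long jet of a uniformizer. Let $\cH\to\mathfrak M$ be the \'etale
space of characters with the given types. Let $\cH_0$ be a connected
component, necessarily irreducible, whose general character has order $N$.

\begin{thm}\label{thm:curve}
If $g\ge2$ and $n\ge4$, the family of covers of smooth curves in $\cH_0$ is
large at the good primes. In particular, this holds for connected \'etale
cyclic covers of any degree of curves of genus at least $3$.
\end{thm}

\begin{proof}
We first find a point of $\cH_0$ whose curve is a smooth curve $C'$ of genus
$g-1$ with an unmarked elliptic tail $E$, and whose character is trivial on $E$.

Over the ordinary curves of compact type having all marked points on one
component, $\cH$ is a torsor under the locally constant sheaf $R^1\pi_*\mu_N$.
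So $\cH_0$ surjects onto this locus. In particular it contains a character on
$C_0\cup\P^1$, where $C_0$ is ordinary of genus $g$ and $\P^1$ carries the
marked points. Write $N=p^lN'$ with $p\nmid N'$. As $C_0$ varies, the monodromy
of $H^1(C_0,\Z/N\Z)$ is
\[
\GL_g(\Z/p^l\Z)\times\Sp_{2g}(\Z/N'\Z).
\]
Indeed, it surjects onto each factor \cite{Ek,AP08}. The inertia around the
irreducible nodal curves is trivial in the first factor, and in the second it
contains a transvection whose conjugates generate. This group is transitive on
characters of given order. So, within $\cH_0$, we may specialize $C_0$ to
$C_1\cup E$ with the character trivial on $E$ and with $\P^1$ attached to
$C_1$. Smoothing $C_1\cup\P^1$ gives $C'$. Let $Y$ be the complement of the
marked points in $C'$. The character $\theta$ on $Y$ has order $N$.

Now let $E$ vary, attached at a fixed point $t_0$. For smooth $E$,
\eqref{eq:sp} identifies $V$ with $H^1_c(Y,\theta)\perp H^1(E,O)$. By Igusa's
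theorem, $G$ contains $\prod_{\ell\in S}\SL_2(\Z_\ell)$ acting on the second
summand. When $E$ becomes a nodal cubic, the group $H^1_c$ of the fiber is
$e^\perp$, where $e$ is a primitive vector of $\prod_\ell H^1(E,\Z_\ell)$.

Let $\hat Y\to Y$ be the cover defined by $\theta$, and fix $\hat t_0$ over
$t_0$. Given $\hat t$ over $t\ne t_0$, glue $t$ to $t_0$ and, equivariantly,
$\hat t$ to $\hat t_0$. This gives a curve in $\cH$. Its limit as
$\hat t\to\hat t_0$ is the point with a nodal cubic tail just considered, so
the curve lies in $\cH_0$. The group $H^1_c$ at its generic point has rank
$n-1$ and contains $e^\perp$, hence equals $e^\perp$. Apply Proposition
\ref{prop:node} to a smoothing of the node. Since $O_\theta=O$, we get
$\Lambda(e)=e^\perp/Oe$. Finally, $\prod_\ell\SL_2(\Z_\ell)$ moves $e$ to a
hyperbolic partner, and Lemma \ref{lem:block} gives $G\supset\SU(V)$.
\end{proof}

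\begin{rem}
The corresponding result \cite[Thm.~10.6]{R} requires $N'>1$, and excludes the
prime $q$ when $N'$ is a power of $q$. For $g\ge2$, Theorem \ref{thm:curve}
removes the first restriction, and removes the second whenever $q$ is good.
\end{rem}

\section{Large conductors}

We use the following case of \cite[Thm.~7.A]{GS}. Let $n\ge11$, and let
$\bar G\subset\GL_n(\bar\F_\ell)$ be a finite irreducible group preserving no
direct sum or tensor decomposition, even up to permutation of the factors.
Suppose that some nontrivial element of $\bar G$ fixes pointwise a subspace of
codimension at most $2$. Then $\bar G$ has a normal subgroup which is either a
classical group $\SL_n(q)$, $\SU_n(q)$, $\Sp_n(q)$ or $\Omega^{(\pm)}_n(q)$ in
its natural representation, or an alternating group on its fully deleted
permutation module.

In the next theorem $x_0$ may be the only branch point.

\begin{thm}\label{thm:conductor}
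If $s\ge2g+4$ and $n\ge11$, then $X^+$ is large at the primes not dividing
$pN$.
\end{thm}

\begin{proof}
In \S\ref{sec:model}, fix a general $t$ and put $c=0$. This gives characters
$\chi_y$ of a fixed open curve, which we again call $U$, parametrized by a
connected finite \'etale cover $\Sigma$ of the $y$-line. Let
$H=H^0(C,\mathcal O_C((s-1)t))$. For $y\ne0$ and $f\in H$, the characters
$\chi_y\psi(f)$ form a subfamily of $X^+$, and we take $G$ to be its group. For
$\sigma:\Z[\zeta_N]\to\bar\F_\ell$, write $V_\sigma$ for the corresponding
reduction of $V$. Its dual is $V_{\bar\sigma}$, where $\bar\sigma$ is $\sigma$
composed with conjugation.

\smallskip
{\em Irreducibility and a small element.} Evaluation embeds $C\setminus t$ as
a closed curve in $H^*$. Since $\chi_y$ is ramified at $x_1,\dots,x_r$, its
extension by zero from $\Sigma\times U$ to $\Sigma\times H^*$ is a shift of a
simple perverse sheaf. Its Fourier transform on $\Sigma\times H$ is therefore
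simple, and has stalks $H^*_c(U,\chi_y\psi(f))$. So $V_\sigma$ is irreducible,
and the stalk at the generic point of a divisor is the space of inertia
invariants. For $y=0$ and general $f$, the conductor at $t$ is $s-1$ or $s-2$,
according as $p\nmid s-1$ or $p\mid s-1$. Hence the inertia invariants along
$y=0$ have codimension $1$ or $2$.

\smallskip
{\em The fourth moment.} We claim that for $\sigma,\tau$ with the same $\ell$,
\begin{equation}\label{eq:moment}
\dim\Hom_G(\End V_\sigma,\End V_\tau)\le
1+\delta_{\tau,\sigma}+\delta_{\tau,\bar\sigma}.
\end{equation}
It suffices to prove this with $y\ne0$ fixed. The dimension is then that of the
top compactly supported cohomology on $H$ of
$V_\sigma\otimes V_{\bar\sigma}\otimes V_\tau\otimes V_{\bar\tau}$. Write
$\tau\psi=(\sigma\psi)^\beta$ with $\beta\in\F_p^\times$. Applying the K\"unneth
formula and integrating over $H$ first, we identify this group with
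\[
H^4_c\bigl(W,\ \sigma\chi_y\boxtimes\bar\sigma\chi_y\boxtimes
\tau\chi_y\boxtimes\bar\tau\chi_y\bigr),
\]
where $W\subset U^4$ is defined by
$f(z_1)-f(z_2)+\beta(f(z_3)-f(z_4))=0$ for all $f\in H$. As $s-1\ge2g+3$,
evaluations at any four distinct points are linearly independent on $H$. So
$W$ has dimension $2$, and its two-dimensional components are among
\[
\{z_1=z_2,\ z_3=z_4\},\qquad\{z_1=z_4,\ z_2=z_3\},\qquad\{z_1=z_3,\ z_2=z_4\}.
\]
The sheaf is trivial on the second only if $\tau=\sigma$, and on the third
only if $\tau=\bar\sigma$. This proves \eqref{eq:moment}.

\smallskip
{\em The residual groups.} Put $\mathbf G=\SL(V_\sigma)$ if $N>2$, and
$\mathbf G=\Sp(V_\sigma)$ if $N=2$. By \eqref{eq:moment}, the $G$-endomorphisms
of $\End V_\sigma$ are spanned by the identity, the map $\Tr(\cdot)1$, and, if
$N=2$, the adjoint involution. All of these commute with $\mathbf G$.

A system of imprimitivity would give the projection onto the block diagonal
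matrices, which does not commute with $\mathbf G$. A tensor decomposition
would give a sum of partial traces, taken over the factors of smallest
dimension. Its image would be noncentral of dimension at most $2n$, whereas a
noncentral $\mathbf G$-submodule has dimension at least $\binom n2-2$. If
$N>2$, a bilinear form preserved up to scalars would give an adjoint map, which
again does not commute with $\mathbf G$. So none of these exists. Together with
\eqref{eq:moment}, the last fact shows that
\begin{equation}\label{eq:twist}
\text{$V_\tau$ is a twist of $V_\sigma$ by a character of $G$ only if
$\tau=\sigma$.}
\end{equation}

Now apply the theorem of Guralnick and Saxl to the image $\bar G$ of $G$ on
$V_\sigma$. If $N=2$, then $\ell$ is odd, and the invariant alternating form
excludes all cases but $\Sp_n(q)$. Thus $\bar G=\Sp_n(\ell)$. If $N>2$, there
is no form preserved up to scalars, so the normal subgroup is $\SL_n(q)$ or
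$\SU_n(q)$. Let $\F$ be the image of $\sigma$, and $\phi$ the $q$-th power map.
In the first case \eqref{eq:twist} gives $\phi\sigma=\sigma$, and comparing
traces gives $\F=\F_q$. In the second it gives $\phi\sigma=\bar\sigma$, and
$\F=\F_{q^2}$. Either way $\bar G$ contains the image of $\SU(V)$.

\smallskip
{\em Conclusion.} The rest follows the pattern of \cite[\S\S3, 5]{R}. Suppose
the derived group of $G$ did not surject onto the product of the simple groups
at two primes of $O^+$ over $\ell$. Its image would be the graph of an
isomorphism, and such an isomorphism is composed of a conjugation, a field
automorphism and possibly duality. Then \eqref{eq:twist} would force the two
primes to coincide. Next, at an unramified prime, a closed subgroup of the
special unitary (or linear, or symplectic) group in dimension at least $11$
that surjects onto the residual group is the whole group; see \cite{Va}, as
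corrected in \cite[Thm.~6.3]{R}. Since the local factors are perfect, Goursat's
lemma in the form \cite[Lems.~3.1, 3.2]{R} gives $G\supset\SU(V)$.
\end{proof}

We can now remove the tameness hypothesis from Theorem \ref{thm:rains}.

\begin{thm}\label{thm:main}
Let $C/k$ be any smooth projective curve, and consider a connected cyclic cover
of $C$ of any degree $N$, with at least two branch points and with $n\ge12$.
For every branch point $x_0$, the family $X^+$ obtained by moving $x_0$ and its
local data is large at the primes not dividing $pN$.
\end{thm}

\begin{proof}
If $n-s\ge5$, use Theorem \ref{thm:mixed}. Otherwise \eqref{eq:rank} gives
$2g\le n-s\le4$, so $s\ge8\ge2g+4$ and Theorem \ref{thm:conductor} applies.
\end{proof}

\begin{cor}
Take any connected cyclic cover of degree $N$ with $n\ge11$, and let the base
curve, the branch points and their local data all vary, keeping the
ramification filtrations. The resulting family is large at the primes not
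dividing $pN$.
\end{cor}

\begin{proof}
For $g\ge2$, use Theorem \ref{thm:curve}. For $g\le1$ the cover is ramified.
If it has at least two branch points, use Corollary \ref{cor:fixed}. If it has
one, then $s=n+1-2g\ge10$, and Theorem \ref{thm:conductor} applies.
\end{proof}

\section{Covers with a single branch point}

\subsection{A counterexample}

A tame branch point is never the only one, so Theorem \ref{thm:rains} needs no
hypothesis about a second point. For wild points such a hypothesis cannot be
dropped, however large the rank.

\begin{prop}\label{prop:hermitian}
Let $q$ be a power of $p$, let $C$ be the Hermitian curve $z^q+z=x^{q+1}$, and
let $2\le s<q$ with $p\nmid s$. For the family of all $\Z/p\Z$-covers of $C$
with one branch point, of conductor $s$, the monodromy representation has rank
$q(q-1)+s-1$ and has a direct summand of rank $s-1$.
\end{prop}

\begin{proof}
Let $t=(\alpha,\beta)$ be an affine point of $C$. Put $u=x-\alpha$, a
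uniformizer at $t$, and $\tau=z-\beta-\alpha^qu$. The equation of $C$ gives
$\tau^q+\tau=u^q(x-\alpha^{q^2})$, so $\tau$ vanishes to order at least $q$ at
$t$. Put
\[
h=\frac{x-\alpha^{q^2}}{\tau}=u^{-q}(1+\tau^{q-1}).
\]
The two expressions show that $t$ is the only pole of $h$, so $h$ has degree
$q$. The second shows that $h^j-u^{-jq}$ is regular at $t$ for $j<q$. Hence if
$f$ is a polynomial of degree $s$, then $\psi(f(h))$ has the same type at $t$ as
$\psi(f(u^{-q}))$. This is the type of $\psi(f_1(1/u))$, where the coefficients
of $f_1$ are the $q$-th roots of those of $f$. So every type of order $p$ and
conductor $s$ arises in this way.

By the Deuring--Shafarevich formula $C$ has $p$-rank $0$, so a
$\Z/p\Z$-cover is determined by its types. Thus, after a purely inseparable
base change, the generic member of the family is the pullback by $h$ of a
character $\psi(f)$ of $\A^1$. Since $q$ is invertible in $O$, the module
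$H^1_c(\A^1,\psi(f))$, of rank $s-1$, is an invariant direct summand of $V$.
\end{proof}

\begin{rem}
Here $2g=q(q-1)$. So the lower bound on $s$ in Theorem \ref{thm:conductor}
cannot be replaced by one that is $o(\sqrt g)$.
\end{rem}

\subsection{Base curves of positive $p$-rank}

For covers of degree $p$, any such example must have a base curve of $p$-rank
$0$.

\begin{thm}\label{thm:prank}
Suppose that $N=p$, that $x_0$ is the only branch point, that $C$ has positive
$p$-rank, and that $n\ge4$. Then $X^+$ is large at the primes $\ell\ne p$.
\end{thm}

\begin{proof}
We use the family of \S\ref{sec:model}. As $t$ varies, the classes of the polar
parts $1/u$, where $u=x-t$, span $H^1(C,\mathcal O_C)$. So we may fix $t$ for
which this class is not killed by any power of Frobenius. Take $m$ minimal such
that there is a function $h$, with no pole other than $t$, whose polar part is
$\sum_{i\le m}\beta_iu^{-p^i}$ with $\beta_m\ne0$. By the choice of $t$, at
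least two $\beta_i$ are nonzero. The character $\psi(\nu h)$ has the type of
$\psi(P(\nu)/u)$, where $P(\nu)=\sum(\nu\beta_i)^{1/p^i}$, and $P$ has a root
$\nu_0\ne0$. Then $\psi(\nu_0h)$ is unramified. It is nontrivial, since a
solution of $h_1^p-h_1=\nu_0h$ would contradict the minimality of $m$.

For general $y$ and $\nu$, the twists $\chi_y\psi(\nu h)$ lie in $X^+$, after
a purely inseparable base change. So we may twist our family by
$\psi(\nu_0h)$ if necessary, and assume that the constant unramified character
$\theta$ along $\Delta$ is nontrivial. Blow up $x-t=y=0$, as in the proof of
Theorem \ref{thm:pgroup}. The special fiber joins $(C,\theta)$ to $(\A^1,\xi)$,
the point $t$ being glued to $w=c$. Apply Proposition \ref{prop:node} twice,
moving first $t$ and then $c$. Both characters have order $N$, so
$\Lambda(e)=e^\perp/Oe$ and $Q(e)\subset G$.

We claim that for each $\lambda$ some $\gamma\in G$ has
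$\langle\gamma e,e\rangle\notin\lambda$. Along the line $y=0$ in the
$(y,\nu)$-family we have
\[
A=H^1_c(C\setminus t,\theta)\ \subset\
V'=H^1_c(C\setminus t,\theta\psi(\nu h))\ \subset\ V,
\]
where $V'$ is unimodular of rank $2g$ and $A=V'\cap e^\perp$. The monodromy of
$V'$ in $\nu$ is induced by elements of $G$. Modulo $\lambda$, the sheaf $V'$ is
the Fourier transform of $h_*\theta$.

The perverse sheaf $h_*\theta[1]$ has no constant composition factor. To see
this, let $\Pi_1$ be a Sylow pro-$p$ subgroup of $\Gal(k(C))$, and let
$\Pi\supset\Pi_1$ be one of $\Gal(k(h))$. As $\deg h$ is a power of $p$, the
generic stalk of $h_*\theta$ restricts to $\Ind_{\Pi_1}^\Pi\theta$. This is
semisimple, and it has no invariants because $\theta$ has order $p$.

So the transform has no composition factor supported at $\nu=0$. Its rank drops
there, so inertia at $0$ acts nontrivially on some composition factor of
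$V'\bmod\lambda$. This inertia group fixes $A$ pointwise, and so acts by
transvections along $e$. If the claim failed, the orbit of $e$ would span an
invariant subspace of $e^\perp$ containing $e$, modulo $\lambda$. Inertia would
act trivially on that subspace and on the quotient, a contradiction.

Now work at one prime of $O^+$; the corresponding factor of $Q(e)$ lies in $G$.
If the prime does not split, then $e$ and a multiple of $\gamma e$ form a
hyperbolic pair, and Lemma \ref{lem:block} applies. If it splits, the unitary
group is $\GL(V_\lambda)$, and $Q(e)$ contains all transvections with center
$e$ and all those with axis $e^\perp$. Using the latter and the claim, we see
that the orbit of $e$ contains a basis of $V_\lambda$. Using the former, $G$
then contains all elementary matrices in that basis.
\end{proof}

\subsection{Remaining cases}

We have not reached the bound $n\ge5$ of Theorem \ref{thm:rains} in every case.
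For covers with at least two branch points, what is missing is the range
$5\le n\le\min(11,s+4)$ for a moving point with both $\rho$ and $\xi$
nontrivial. For such points we have also not treated the good primes dividing
$N$. For a fixed curve and a single branch point, we do not know the full list
of exceptions. By Theorem \ref{thm:conductor}, any exception at the primes not
dividing $pN$ has $s\le2g+3$ or $n\le10$.

\end{document}
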